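\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[parfill]{parskip}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Om}{\Omega}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ASG}{\mathit{ASG}}
\newcommand{\pro}{\Gamma^{\mathrm{pro}}}
\newcommand{\il}{\varprojlim}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Model sets, worms and topological space groups}
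\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Aperiodic tilings, model sets, tiling spaces, space groups, shape theory.}

\begin{document}

\begin{abstract}
Hunton and Walton showed that the topological space group of a rational projection tiling maps onto the crystallographers' aperiodic space group. We prove this for every Euclidean cut and project scheme and every semialgebraic window, with no assumption of rationality, stability or finitely generated cohomology, and show that the group is then independent of the base point. We also give a criterion for the two groups to be isomorphic. It holds in dimension at least two for all strictly convex windows, and for almost every lattice when the boundary of the window has box dimension less than $n-\frac12$, where $n$ is the codimension. For canonical tilings, and for several other classes of polytopal windows, we decide exactly when isomorphism occurs, and find a free group in the kernel otherwise. Some restriction on the window is necessary: we exhibit a regular model set for which surjectivity fails and whose topological space group depends on the base point. This example settles two questions left open by Hunton and Walton.
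\end{abstract}

\maketitle

\section{Introduction}

The symmetry of a periodic crystal in $\R^d$ is recorded by its space group, built from a lattice of translations and a finite point group $G$. A quasicrystal has no translational symmetry, but it can be modelled as a slice through a periodic structure of some dimension $N>d$. Crystallographers \cite{dWJJ} accordingly assign to it an \emph{aperiodic space group}
\[
0\longrightarrow \Z^N\longrightarrow \ASG\longrightarrow G\longrightarrow 1\,.
\]

Hunton and Walton \cite{HW} proposed a different generalisation, defined without reference to any higher dimensional lattice. Their \emph{topological space group} $\Gamma(T)$ of a tiling $T$ is the shape fundamental group, based at $T$, of the homotopy quotient of the hull $\Om$ by $G$. It is the usual space group when $T$ is periodic. For quasicrystals there is a natural homomorphism
\[
\sigma\colon\Gamma(T)\longrightarrow \ASG\,,
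\]
and they prove that $\sigma$ is onto if $\Om$ is stable, in the sense of shape theory, with finitely generated first cohomology \cite[Theorem 5.27]{HW}. By \cite{GHK} this covers the rational projection tilings. They leave open whether $\Gamma(T)$ can depend on the choice of $T$ in $\Om$, and whether a rotation fixing some tiling of $\Om$ must lift to $\Gamma(T)$ for every $T$.

Stability is a severe restriction. A canonical projection tiling of codimension $n=N-d$ already has infinitely generated cohomology unless $n$ divides $N$ \cite[Theorem 2.10]{GHK}, and the finite models of \cite{Kal,GHK} are not available for general polytopes or for curved windows. Without stability, $\Gamma(T)$ is the inverse limit of an infinite tower of groups. It is not hard to see that each of these maps onto $\ASG$, but the limit need not.

In this article we treat general model sets with Euclidean internal space. When the parameter of a model set crosses the boundary of the window at a typical point, the pattern changes along a set which, following the usage for Penrose tilings, we call a worm. In Section \ref{sec:worms} we measure the size of worms by an integer $\delta$ between $0$ and $d$, read off from the window and the lattice. Our main result, Theorem \ref{thm:main}, has two parts. If $\delta\leqslant d-1$, then $\sigma$ is onto and $\Gamma(T)$ is independent of $T$. If $\delta\leqslant d-2$, then $\sigma$ is an isomorphism. The first condition holds for every semialgebraic window, in particular for every finite union of polytopes, whatever the lattice. For $d\geqslant2$ the second holds for every strictly convex window, and for almost every lattice if the boundary of the window has upper box dimension less than $n-\frac12$ (Corollary \ref{cor:main}). In these cases the crystallographers' group is the whole of the topological space group, just as for periodic patterns.

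Neither bound on $\delta$ can be relaxed. Theorem \ref{thm:poly} gives a dichotomy for several classes of polytopal windows, among them all canonical windows and all polygons in codimension $2\leqslant d$. Either some facet direction has a stabiliser of rank $N-2$ in the lattice, and the kernel of $\sigma$ contains a free group of infinite rank, or none does, and $\sigma$ is an isomorphism. For canonical tilings this is a condition on the Pl\"ucker coordinates of the slope, and for rational projection tilings it says that $\sigma$ is an isomorphism precisely when $d>n$. In Section \ref{sec:example} we give, in every dimension $d\geqslant2$, a regular model set with $\delta=d$ for which $\sigma$ is not onto at any base point. Its topological space group is finite at one base point and infinite at another, and it has a rotation that fixes a tiling of the hull but does not always lift. This answers both questions from \cite{HW}.

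Our method owes much to earlier work. Kalugin \cite{Kal}, and then G\"ahler, Hunton and Kellendonk \cite{GHK}, approximated the hull of a rational pattern by the complement of an arrangement of thickened subtori in a torus. In the rational case the dichotomy above could also be extracted from their model. We too use open subsets of the torus, in Section \ref{sec:open}, but we compare only fundamental groups, and in only one direction; this is possible for any window. Kellendonk and Sadun \cite{KS} showed that singular polytopal model sets with the same parameter differ only along finitely many proper affine subspaces, and used this to classify conjugacies. That observation underlies the polytopal case of Proposition \ref{prop:delta}. Fundamental groups defined as inverse limits entered the subject with Geller and Propp \cite{GP}, and the Mittag-Leffler condition was applied to tiling spaces by Clark and Hunton \cite{CH}. Its connection with base points goes back to Krasinkiewicz and Minc \cite{KM}. Recently G\"ahler, Liu and Sadun \cite{GLS} have studied the profinite fundamental group of a hull. There the limit is one of compact groups, so the difficulty addressed here does not arise.

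\section{Tilings, hulls and space groups}\label{sec:hulls}

We begin by recalling the invariants of \cite{HW} in a form suited to calculation. Tilings of $E=\R^d$ are taken to be repetitive, of finite local complexity, and made of polyhedra meeting face to face. We write $\Om$ for the translational hull and $B(r)$ for the closed ball of radius $r$ about the origin. Throughout, $G$ is any finite subgroup of $\mathrm{O}(d)$ preserving $\Om$. The full point group gives the group called $\Gamma$ in \cite{HW}, and its subgroup of rotations gives the group called $\Gamma_+$.

Let $K_k$ be the complex of $k$-fold collared tiles. It is a finite connected CW complex with an action of $G$, and $\Om=\il K_k$ with equivariant surjective projections $q_k\colon\Om\to K_k$; see \cite{Sad}. We use three standard properties.
\begin{itemize}
\item[(K1)] For each $k$ there is an $r_k$ such that tilings agreeing on $B(r_k)$ have the same image under $q_k$.
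\item[(K2)] For each $r$, if $k$ is large enough then tilings with the same image under $q_k$ agree on $B(r)$.
\item[(K3)] Given $T\in\Om$, every loop in $K_k$ based at $q_k(T)$ is homotopic to a finite concatenation of paths $\tau\mapsto q_k(T-\omega_j(\tau))$. Here the $\omega_j$ are paths in $E$, the first starting and the last ending at $0$.
\end{itemize}
The last follows from cellular approximation, since every cell of $K_k$ is the image of a cell of $T$.

\begin{definition}
For $T,T'\in\Om$ let $\Pi(T,T')$ be the inverse limit of the sets of homotopy classes of paths in $K_k$ from $q_k(T)$ to $q_k(T')$. Following \cite{KM}, call $T$ and $T'$ \emph{joinable} if this set is non-empty. The tower of groups $\pi_1((K_k\times EG)/G)$, based at the images of $T$, is the \emph{topological space pro-group} $\pro(T)$. Its inverse limit is the \emph{topological space group} $\Gamma(T)$.
\end{definition}

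Thus $\Pi(T,T)$ is the shape fundamental group of $\Om$. The sets $\Pi(T,T')$ may be computed from any expression of $\Om$ as an inverse limit of finite complexes \cite{MS}. Lifting loops to the covering space $K_k\times EG$ identifies $\Gamma(T)$ with the set of pairs $(p,g)$, where $g\in G$ and $p\in\Pi(T,gT)$. So there is an exact sequence
\begin{equation}\label{eq:ext}
1\longrightarrow\Pi(T,T)\longrightarrow\Gamma(T)\longrightarrow G\,,
\end{equation}
and $g$ lifts to $\Gamma(T)$ if and only if $T$ and $gT$ are joinable. This is also the condition that the obstruction $\partial(g)$ of \cite[Corollary 5.20]{HW} be trivial. If $G$ fixes $T$, the constant paths give a splitting.

Let $\eta\colon\Om\to\T$ be the maximal equicontinuous factor. We suppose that $\T$ is a torus, and put $L=\pi_1(\T)$. The group $G$ acts affinely on $\T$, and we define
\[
\ASG=\pi_1((\T\times EG)/G)\,.
\]
This extension of $G$ by $L$ consists of the lifts of the elements of $G$ to the universal cover of $\T$. It is the crystallographers' group; compare \cite[Theorem 5.26]{HW}. For large $k$ there are maps $\eta_k\colon K_k\to\T$ with $\eta_kq_k$ uniformly close to $\eta$, and by averaging we may take them to be equivariant. We discard the smaller values of $k$. The $\eta_k$ are compatible up to homotopy and induce the homomorphism $\sigma\colon\Gamma(T)\to\ASG$. It covers the identity of $G$ and restricts to $\eta_*\colon\Pi(T,T)\to L$.

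The tower $\pi_1(K_k)$ is \emph{Mittag-Leffler} if, for each $k$, the images of the groups $\pi_1(K_j)$ in $\pi_1(K_k)$ are the same for all large $j$. We call this common subgroup the stable image.

\begin{proposition}\label{prop:ML}
Suppose that $\T$ is a torus. Then each map $\pi_1(K_k)\to L$ is onto. If the tower $\pi_1(K_k)$ is Mittag-Leffler at some base point, then:
\begin{enumerate}
\item any two tilings of $\Om$ are joinable, so $\pro(T)$ and $\Gamma(T)$ are independent of $T$ up to isomorphisms over $G$;
\item $\sigma$ is onto for every $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first statement is essentially from \cite{BKS}. If it failed, the image would lie in a proper subgroup of finite index. Then $\eta_k$, and hence $\eta$, would lift to a non-trivial connected finite cover $\T'\to\T$. The action of $E$ lifts to an action by translations on $\T'$, and the lift of $\eta$ is equivariant by uniqueness of path lifting. By maximality it factors through $\eta$. This gives a section of $\T'\to\T$, which is impossible.

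Now let the tower be Mittag-Leffler at $T$, and let $T'\in\Om$. The paths from $q_j(T)$ to $q_j(T')$ project to a set of path classes in $K_k$ which is a single orbit of the image of $\pi_1(K_j)$. These orbits are nested as $j$ increases, so they become constant when the image does. The resulting stable sets are non-empty and map onto one another, so $\Pi(T,T')\neq\emptyset$. Conjugating by an element of this set proves (1).

The group $\Pi(T,T)$ maps onto the stable image in $\pi_1(K_k)$. That subgroup is the image of some $\pi_1(K_j)$, and so maps onto $L$. By (1) the last map of \eqref{eq:ext} is onto, and (2) follows.
\end{proof}

A stable hull has a Mittag-Leffler tower, and $\T$ is a torus when $H^1(\Om;\Z)$ is finitely generated \cite{BKS}. So the proposition contains \cite[Theorem 5.27]{HW}. Our task is to verify its hypothesis when no finite model of $\Om$ exists.

\section{Model sets and their worms}\label{sec:worms}

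In this section we describe the patterns to be studied and define the integer $\delta$. Let $F=\R^n$ with $n\geqslant1$, put $N=d+n$, and let $L$ be a lattice in $E\times F$. We write its elements as $\gamma=(\gamma^\|,\gamma^*)$, and assume that both projections are injective on $L$ and that $L^*$ is dense in $F$. The \emph{windows} $W_1,\dots,W_m\subset F$ are non-empty compact sets, each the closure of its interior. We assume that
\[
Z=\partial W_1\cup\dots\cup\partial W_m
\]
has Lebesgue measure zero. For $z=(u,x)\in E\times F$, the pattern $\Lambda(z)$ has a point of colour $i$ at $\gamma^\|-u$ whenever $\gamma^*-x\in W_i$. Put
\[
D(x)=\{\gamma^\|\mid\gamma\in L,\ \gamma^*-x\in Z\}\,,
\]
a locally finite subset of $E$. We call $x$, $z$ and $\Lambda(z)$ \emph{non-singular} if $D(x)$ is empty. This holds for almost every $x$.

A \emph{model tiling} is a tiling in the hull of one that is mutually locally derivable with a non-singular $\Lambda(z)$. We identify its hull $\Om$ with the closure of the set of non-singular patterns, and note that (K1) and (K2) remain true for agreement of patterns. We need the following facts, for which see \cite{Sch} or \cite[Section 3]{KS}. The hull is minimal. Its maximal equicontinuous factor is $\T=(E\times F)/L$, and $\eta(\Lambda(z))=z+L$ for non-singular $z$. Finally, if $\eta(T)=(u,x)+L$, then the points of colour $i$ in $T$ include all $\gamma^\|-u$ with $\gamma^*-x\in\operatorname{int}W_i$, and are among those with $\gamma^*-x\in W_i$. So all tilings over this point of $\T$ agree outside $D(x)-u$.

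\begin{definition}
Let $\HH^s$ denote Hausdorff measure. The \emph{overlap set} is
\[
O=\{0\}\cup\{\gamma\in L\mid\HH^{n-1}(Z\cap(Z+\gamma^*))>0\}\,.
\]
The \emph{worm dimension} $\delta$ is the least integer such that $O^\|$ lies within bounded distance of a finite union of $\delta$-dimensional linear subspaces of $E$.
\end{definition}

To explain the name, let $\Sigma\subset F$ be the union of the sets $\gamma^*-(Z\cap(Z+\beta^*))$ over $\gamma\in L$ and $\beta\in L\setminus O$. It consists of singular points, and $\HH^{n-1}(\Sigma)=0$. If $\gamma_1^*-x$ and $\gamma_2^*-x$ both lie in $Z$, then the first lies in $Z\cap(Z+(\gamma_1-\gamma_2)^*)$. Hence
\begin{equation}\label{eq:worm}
D(x)-D(x)\subset O^\|\qquad\text{for all }x\notin\Sigma\,.
\end{equation}
These sets $D(x)$ are the worms.

\subsection{Estimating the worm dimension}
For a proper linear subspace $V\subset F$ put
\[
L_V=\{\gamma\in L\mid\gamma^*\in V\}\,,\qquad \delta(V)=\rk L_V-\dim\spn L_V^*\,.
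\]
We call the windows \emph{polytopal} if each is a finite union of convex polytopes. A linear hyperplane $H\subset F$ is then a \emph{facet direction} if, near some point $y$, some $W_i$ coincides with a half-space bounded by $y+H$.

\begin{proposition}\label{prop:delta}
\begin{enumerate}
\item If the windows are semialgebraic, then $\delta\leqslant d-1$. If they are polytopal, then $\delta\leqslant\max_H\delta(H)$, where $H$ runs over the facet directions.
\item If there is one window and it is strictly convex, then $\delta=0$.
\item If $Z$ has upper box dimension less than $n-\frac12$, then $\delta=0$ for the lattice $L=g\Z^N$, for almost every $g\in\mathrm{GL}_N(\R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $V$ be a proper subspace and $S=\spn L_V$. Then $\delta(V)=\dim(S\cap E)$. This is less than $d$. Otherwise $S=E\times V'$ with $V'\subset V$, and $L$ would have discrete image in $(E\times F)/S=F/V'$, contrary to the density of $L^*$. The points of a coset of $S$ whose $F$-components are bounded lie within bounded distance of $S\cap E$. Since $O^*\subset Z-Z$ is bounded, we have $\delta\leqslant\max_k\delta(V_k)$ whenever $O$ is covered by finitely many cosets of groups $L_{V_k}$.

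In the semialgebraic case $Z$ lies in the union of the zero sets of finitely many irreducible polynomials $p_k$. In the polytopal case we take these to be the affine functions defining the facets. Suppose that $\HH^{n-1}(Z\cap(Z+v))>0$. The common zeros of two non-proportional irreducible polynomials form a set of dimension at most $n-2$, so $p_j$ is proportional to $p_k(\,\cdot-v)$ for some $j$ and $k$. For fixed $j$ and $k$, two such vectors $v$ differ by a vector $w$ for which $p_k(\,\cdot+w)$ is proportional to $p_k$. Comparing leading terms, these polynomials are equal. Then $p_k(\,\cdot+tw)=p_k$ for all integers $t$, and so for all real $t$. Such vectors $w$ form a proper subspace $V_k$, which is the facet direction when $p_k$ is affine. Hence $O$ is covered by finitely many cosets of the $L_{V_k}$.

(2) If $n=1$, then $O$ is finite. Let $n\geqslant2$ and $v\neq0$. If $y$ and $y-v$ lie in $\partial W$, they are the ends of a chord passing through the interior of $W$. The length of a chord parallel to $v$ is a strictly concave function on the interior of the projection of $W$ along $v$. Its level sets meet each line in at most two points, so they are null. Over this interior $\partial W$ consists of two locally Lipschitz graphs. Thus $\HH^{n-1}(Z\cap(Z+v))=0$, and $O=\{0\}$.

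(3) We have $\HH^{2n-1}(Z\times Z)=0$. Eilenberg's inequality \cite[2.10.25]{Fed} says that $\int^*\HH^{n-1}(A\cap f^{-1}(v))\,dv$ is at most a constant times $\HH^{2n-1}(A)$, for $f$ a Lipschitz map to $\R^n$. Take $A=Z\times Z$ and $f(y,y')=y-y'$. It follows that $\HH^{n-1}(Z\cap(Z+v))=0$ for $v$ outside a null set. For almost every $g$, none of the vectors $(ga)^*$ with $0\neq a\in\Z^N$ lies in this set, and then $O=\{0\}$.
\end{proof}

\subsection{Escaping from a worm}
The worm dimension enters our arguments only through the next lemma. Its point is that $R'$ does not depend on $x$.

\begin{lemma}\label{lem:escape}
Suppose that $\delta\leqslant d-1$. For each $R>0$ there is an $R'\geqslant R$ such that the following hold for all $x\notin\Sigma$.
\begin{enumerate}
\item If $\dist(u,D(x))>R'$, there is a ray from $u$ along which the distance to $D(x)$ exceeds $R$ and tends to infinity.
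\item If $\delta\leqslant d-2$, any two such points $u,u'$ are joined by a path along which the distance to $D(x)$ exceeds $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $O^\|$ lie within distance $C$ of a union $A$ of finitely many $\delta$-dimensional subspaces $A_j$. Choose linear functionals $\lambda_j$ of norm one vanishing on $A_j$. In each open chamber of the hyperplanes $\ker\lambda_j$ fix a unit vector $e$. Let $\alpha>0$ be the least of the finitely many numbers $|\lambda_j(e)|$, and set $R'=R+(R+C)/\alpha$.

We may assume that $D(x)$ is non-empty. Fix any $p\in D(x)$, and take the vector $e$ of a chamber whose closure contains $u-p$. Then $|\lambda_j(u+te-p)|\geqslant\alpha t$ for all $j$ and all $t\geqslant0$. By \eqref{eq:worm}, each $q\in D(x)$ satisfies $|\lambda_j(q-p)|\leqslant C$ for some $j$. Therefore
\[
\dist(u+te,D(x))\geqslant\max\{\alpha t-C,\ \dist(u,D(x))-t\}\,.
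\]
The second term exceeds $R$ when $t\leqslant R'-R$, and the first does so when $t>R'-R$. This proves (1).

For (2), construct rays from $u$ and $u'$ using the same $p$, with directions $e$ and $e'$. As $A$ has codimension at least $2$, there is a path $\omega$ from $e$ to $e'$ in $E\setminus A$. For large $t$ the path $\tau\mapsto(1-\tau)u+\tau u'+t\omega(\tau)$ stays further than $R+C$ from $p+A$, hence further than $R$ from $D(x)$. It joins the two rays.
\end{proof}

\section{Open subsets of the torus}\label{sec:open}

We now replace the complexes $K_k$ by spaces whose geometry is easier to see. Put
\[
U_R=\{(u,x)\in E\times F\mid\dist(u,D(x))>R\}\,,\qquad Y_R=U_R/L\subset\T\,.
\]
The complement of $U_R$ is $L+(B(R)\times(-Z))$, so $U_R$ is open and $L$-invariant. It contains $E\times\{x\}$ for every non-singular $x$. Its projection to $F$ is non-empty, open and invariant under $L^*$, and so is all of $F$.

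All tilings over a point of $Y_R$ agree on $B(R)$. So for $R\geqslant r_k$ there is a unique map
\[
f_k\colon Y_R\longrightarrow K_k\qquad\text{with}\qquad f_k\eta=q_k\ \text{ on }\eta^{-1}(Y_R)\,.
\]
It is continuous because $\eta$ is a closed surjection. The maps $f_k$ commute with the inclusions of the $Y_R$ and with the bonding maps of the $K_k$. Moreover $\eta_kf_k$ is close, and hence homotopic, to the inclusion $Y_R\to\T$.

\subsection{Comparison with the approximants}
Two tilings may share a large patch without their parameters being joined by a short path in $Y_R$. We get round this by using repetitivity to move to a place where they are.

\begin{proposition}\label{prop:compare}
Take base points at the images of a non-singular $T\in\Om$. For each $k$ and each $R\geqslant r_k$ there is a $k'\geqslant k$ such that the image of $\pi_1(K_{k'})$ in $\pi_1(K_k)$ is contained in $f_{k*}\pi_1(Y_R)$.
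\end{proposition}

\begin{proof}
Choose an open ball $J\subset Y_R$ about $\eta(T)$, so small that every loop in $f_k(J)$ is null-homotopic in $K_k$. By continuity of $\eta$ there is an $r$ such that each tiling agreeing with $T$ on $B(r)$ lies over $J$. By repetitivity there is an $r'$ such that each $T_1\in\Om$ has a translate $T_1-v$, with $|v|\leqslant r'$, agreeing with $T$ on $B(r)$. By (K2), choose $k'\geqslant k$ so that tilings with the same image in $K_{k'}$ agree on $B(r+r'+r_k)$.

Write a loop in $K_{k'}$ as in (K3). Each piece comes from a path of non-singular tilings. The map $\eta$ carries this to a path in $Y_R$, whose image under $f_k$ is the projection of that piece to $K_k$. It remains to bridge the gap between the last tiling $T_1$ of one piece and the first tiling $T_2$ of the next.

These agree on $B(r+r'+r_k)$. So, with $v$ chosen for $T_1$ as above, both $T_1-v$ and $T_2-v$ lie over $J$. Travel along $\eta(T_1-\tau v)$ for $0\leqslant\tau\leqslant1$, cross $J$ to $\eta(T_2-v)$, and return along $\eta(T_2-\tau v)$. This path lies in $Y_R$. By (K1), $f_k$ sends its first and last parts to mutually inverse paths, and its middle part to a loop in $f_k(J)$. Its image is therefore null-homotopic. Inserting these bridges gives the required loop in $Y_R$.
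\end{proof}

\subsection{Steps}
Call a segment $[x,y]\subset F$ \emph{good} if it misses $\Sigma$, its ends are non-singular, and the non-singular points are dense in it.

\begin{lemma}\label{lem:good}
If $x$ is non-singular, then $[x,y]$ is good for almost every $y$.
\end{lemma}

\begin{proof}
The singular points form a null set, so almost every ray from $x$ meets them in a set of length zero. If $n=1$, then $\Sigma$ is empty. If $n\geqslant2$, radial projection from $x$ is locally Lipschitz away from $x$, and so takes $\Sigma$ to a null subset of the unit sphere.
\end{proof}

Suppose that $[x,y]$ is good and that $\{u\}\times[x,y]\subset U_R$. The \emph{step} $h_u(x,y)$, of \emph{level} $R$, is the polygonal path
\[
(0,x)\longrightarrow(u,x)\longrightarrow(u,y)\longrightarrow(0,y)
\]
in $U_R$. Over a non-singular $x$ the fibre $E\times\{x\}$ is contractible and lies in every $U_R$. This gives the first two of the following rules, in which all homotopies are in $U_R$ and fix the end points.
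\begin{itemize}
\item[(S1)] If $w\in[x,y]$ is non-singular, then $h_u(x,y)\simeq h_u(x,w)\,h_u(w,y)$.
\item[(S2)] If $\omega$ is a path from $u$ to $u'$ with $\omega\times[x,y]\subset U_R$, then $h_u(x,y)\simeq h_{u'}(x,y)$.
\item[(S3)] Every path in $U_R$ from $(0,x)$ to $(0,y)$, with $x$ and $y$ non-singular, is homotopic to a concatenation of steps of level $R$.
\end{itemize}
For (S3), divide the path into at least two pieces, each lying in a product of open balls inside $U_R$. By Lemma \ref{lem:good} we can move the division points slightly so that consecutive ones lie over the ends of good segments. Each piece is then homotopic to a path which moves first in the direction of $F$ and then in that of $E$.

In the next two propositions $R'$ is the number associated to $R$ by Lemma \ref{lem:escape}.

\begin{proposition}\label{prop:refine}
Suppose that $\delta\leqslant d-1$, and let $R''\geqslant R'$. Every path in $U_{R'}$ with non-singular end points is homotopic in $U_R$, relative to its end points, to a path in $U_{R''}$.
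\end{proposition}

\begin{proof}
We may adjust the end points within their fibres, so by (S3) it is enough to treat one step $h_u(x,y)$ of level $R'$. Let $w\in[x,y]$. As $w\notin\Sigma$, Lemma \ref{lem:escape}(1) gives a point $u_w$ such that
\[
[u,u_w]\times\{w\}\subset U_R\qquad\text{and}\qquad(u_w,w)\in U_{R''}\,.
\]
Both conditions remain true, with the same $u_w$, on a neighbourhood of $w$. By compactness, subdivide $[x,y]$ at non-singular points into segments each lying in one such neighbourhood. Now (S1) divides the step accordingly, and (S2) moves each part to a step of level $R''$.
\end{proof}

\begin{proposition}\label{prop:null}
Suppose that $\delta\leqslant d-2$. Every loop in $U_{R'}$ is null-homotopic in $U_R$.
\end{proposition}

\begin{proof}
Let $[x,y]$ be good. Since $U_{R'}$ is open and projects onto $F$, there is a concatenation of steps of level $R'$ over some subdivision of $[x,y]$. We claim that its homotopy class $\theta(x,y)$ in $U_R$ does not depend on any choices. By (S1) we may pass to a common subdivision, and so need only compare two steps $h_u(x,y)$ and $h_{u'}(x,y)$. For each $w\in[x,y]$, Lemma \ref{lem:escape}(2) gives a path $\omega$ from $u$ to $u'$ with $\omega\times\{w\}\subset U_R$. The same path serves on a neighbourhood of $w$. Subdividing and applying (S1) and (S2) proves the claim. Clearly $\theta(y,x)=\theta(x,y)^{-1}$.

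By (S3) it now suffices to show that the product of the classes $\theta$ around any closed polygon of good segments is trivial. Take a closed ball in $F$ containing the polygon in its interior. By compactness there is an $\epsilon>0$ such that each subset of this ball of diameter less than $\epsilon$ lies in an open ball $J$ with $\{u\}\times J\subset U_{R'}$ for some $u$. The assertion holds for polygons of diameter less than $\epsilon$. Indeed, all their steps may be taken with this $u$, and $\{u\}\times J$ is convex.

For the given polygon, subdivide at non-singular points so that consecutive vertices $x_{i,0}$ are within $\epsilon/4$ of each other. Contract it linearly to a point in stages $j=0,\dots,M$, so that the successive positions $x_{i,j}$ of each vertex are also within $\epsilon/4$. Using Lemma \ref{lem:good}, perturb the points with $j\geqslant1$ slightly, one at a time, so that all the segments $[x_{i,j},x_{i+1,j}]$ and $[x_{i,j},x_{i,j+1}]$ are good. Each quadrilateral of this grid, and the polygon with $j=M$, has diameter less than $\epsilon$. The product of the $\theta$ around each of them is trivial, and hence so is the product around the polygon with $j=0$.
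\end{proof}

\section{Topological space groups of model sets}\label{sec:main}

We can now compare the two space groups. We first treat general windows, and then turn to polytopes, for which more can be said.

\subsection{General windows}

\begin{theorem}\label{thm:main}
Let $\Om$ be the hull of a model tiling of $\R^d$ with worm dimension $\delta$, and let $T\in\Om$.
\begin{enumerate}
\item If $\delta\leqslant d-1$, then the tower $\pi_1(K_k)$ is Mittag-Leffler, $\pro(T)$ and $\Gamma(T)$ are independent of $T$, and $\sigma\colon\Gamma(T)\to\ASG$ is onto. If in addition $G$ fixes some tiling of $\Om$, then $\Gamma(T)\to G$ splits.
\item If $\delta\leqslant d-2$, then $\sigma$ is an isomorphism, and $\pro(T)$ is isomorphic as a pro-group to $\ASG$.
\end{enumerate}
\end{theorem}

\begin{proof}
First let $T$ be non-singular. Fix $k$, put $R=r_k$, and take $R'$ from Lemma \ref{lem:escape}. Let $k'$ be given by Proposition \ref{prop:compare} for $k$ and $R'$. Let $a\in\pi_1(K_{k'})$. Its image in $\pi_1(K_k)$ is $f_{k*}[c]$ for some loop $c$ in $Y_{R'}$.

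(1) Let $j\geqslant k$ and $R''=\max\{R',r_j\}$. Lift $c$ to a path in $U_{R'}$, apply Proposition \ref{prop:refine}, and project back to $\T$. We find that $c$ is homotopic in $Y_R$ to a loop $c''$ in $Y_{R''}$. Since $f_k$ is defined on $Y_R$, the class $f_{k*}[c]=f_{k*}[c'']$ is the image of $f_{j*}[c'']\in\pi_1(K_j)$. So the image of $\pi_1(K_{k'})$ in $\pi_1(K_k)$ lies in that of every $\pi_1(K_j)$, and the tower is Mittag-Leffler. The other assertions, for all $T$, follow from Proposition \ref{prop:ML} and the splitting noted after \eqref{eq:ext}.

(2) Suppose that $a$ has trivial image in $L$. As $\eta_kf_k$ is homotopic to the inclusion, $c$ is null-homotopic in $\T$, and so lifts to a loop in $U_{R'}$. This loop is null-homotopic in $U_R$ by Proposition \ref{prop:null}, whence $f_{k*}[c]=1$. Thus the kernel of $\pi_1(K_{k'})\to L$ has trivial image in $\pi_1(K_k)$.

The maps $\pi_1((K_k\times EG)/G)\to\ASG$ have the same kernels as the maps $\pi_1(K_k)\to L$, and are onto by Proposition \ref{prop:ML}. We have shown that these kernels form a trivial pro-group. So the maps give an isomorphism of pro-groups, and hence of limits. Joinability transfers this to every base point.
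\end{proof}

Combining the theorem with Proposition \ref{prop:delta} gives the following.

\begin{corollary}\label{cor:main}
For every model tiling with semialgebraic windows, $\Gamma(T)$ is independent of the base point and maps onto $\ASG$. If $d\geqslant2$, then $\Gamma(T)\cong\ASG$ for every strictly convex window and every lattice. The same holds for almost every lattice whenever $Z$ has upper box dimension less than $n-\frac12$.
\end{corollary}

\begin{remark}
Taking $G$ to be trivial, we see that $\delta\leqslant d-2$ implies $H^1(\Om;\Z)\cong\Z^N$. It also implies that the profinite fundamental group of \cite{GLS} is $\widehat{\Z}^N$.
\end{remark}

\subsection{Polytopal windows}
For a facet direction $H$, the group $L/L_H$ is a dense subgroup of the line $F/H$, so $\rk L_H\leqslant N-2$. Recall that a window is \emph{canonical} if it is $\sum_j[0,1]e_j^*$ for some basis $e_1,\dots,e_N$ of $L$. Its facet directions are the hyperplanes spanned by subsets of the $e_j^*$.

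\begin{theorem}\label{thm:poly}
Let $T$ be a model tiling with polytopal windows, satisfying at least one of the following conditions:
\begin{itemize}
\item[(a)] $L_H^*$ is dense in $H$ for every facet direction $H$;
\item[(b)] there is one window and it is canonical;
\item[(c)] $n\leqslant2\leqslant d$.
\end{itemize}
If no facet direction has $\rk L_H=N-2$, then $\sigma$ is an isomorphism. Otherwise $\Pi(T,T)$ maps onto a non-abelian free group, and the kernel of $\sigma$ contains a free group of infinite rank.
\end{theorem}

The second alternative rests on the fact that a tiling knows on which side of a facet its parameter lies. To state this, consider the covering space
\[
\widetilde\Om=\{(T,z)\in\Om\times(E\times F)\mid\eta(T)=z+L\}
\]
of $\Om$. The \emph{non-singular pairs} $(\Lambda(z),z)$, with $z$ non-singular, are dense in it.

\begin{lemma}\label{lem:side}
Let $H$ be a facet direction. Suppose that $L_H^*$ is dense in $H$, or that there is one window and it is canonical. After translating the windows by a common vector, there are a linear functional $\nu$ on $F$ with kernel $H$ and a continuous function $s\colon\widetilde\Om\to\{\pm1\}$ such that, for $z=(u,x)$,
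\[
s(T,z)\,\nu(x)\geqslant0\qquad\text{and}\qquad s(T,z+\gamma)=s(T,z)\ \text{ for all }\gamma\in L_H\,.
\]
\end{lemma}

\begin{proof}
Let $\chi_{\gamma,i}(T,z)$ be $1$ or $0$ according as $\gamma^\|-u$ is or is not a point of colour $i$ in $T$. This function on $\widetilde\Om$ is locally constant, because for bounded $x$ the patterns $T+u$ are all subsets of one locally finite set. On non-singular pairs it records whether $\gamma^*-x\in W_i$.

We show that $\nu(x)\neq0$ for non-singular $x$, and that the sign of $\nu(x)$ is determined, locally in $x$, by finitely many of the $\chi_{\gamma,i}$. The sign then extends uniquely to a continuous function $s$, which has the two stated properties by density.

Suppose that $L_H^*$ is dense in $H$. Translate the windows so that some $W_i$ coincides with $\{\nu\geqslant0\}$ in the open ball of radius $\epsilon$ about $0$. Only the neighbourhoods of points $x_0\in H$ need attention. Choose $\gamma\in L_H$ with $|\gamma^*-x_0|<\epsilon$. For $x$ near $x_0$ we have $\gamma^*-x\in W_i$ exactly when $\nu(x)\leqslant0$, and $x$ is singular if $\nu(x)=0$.

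Now let $W$ be canonical. Choose a basis $\{e_j^*\}_{j\in I}$ of $F$ with one member $e_l^*$ outside $H$ and the others in $H$, and normalise by $\nu(e_l^*)=1$. For any compact convex set $C$ and vector $v$, inspection of the lines parallel to $v$ gives
\[
(C+[0,1]v)\cap(C+[0,1]v-v)=C\,.
\]
Removing generators in this way, one at a time, expresses the parallelotope $Q=\sum_{j\in I}[0,1]e_j^*$ as a finite intersection of $L^*$-translates of $W$. The translates of $Q$ by $\sum_{j\in I}\Z e_j^*$ tile $F$. So for non-singular $x$ there is a unique $\gamma=\sum_{j\in I}\gamma_je_j$ in $L$ with $\gamma^*-x\in Q$, and this point is interior to $Q$. For bounded $x$ there are finitely many candidates for $\gamma$, and finitely many of the functions $\chi$ decide between them. Since $\gamma_l-1<\nu(x)<\gamma_l$, they decide the sign of $\nu(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
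Suppose that $\rk L_H\leqslant N-3$ for every facet direction. If $L_H^*$ spans $H$, then $\delta(H)\leqslant N-3-(n-1)=d-2$. The only other possibility is that (c) holds and $L_H=0$, and then $\delta(H)=0\leqslant d-2$. So Proposition \ref{prop:delta} and Theorem \ref{thm:main} show that $\sigma$ is an isomorphism.

Suppose instead that $\rk L_H=N-2$ for some $H$. In case (c) this forces $n=2$, and $L_H^*$ is dense in the line $H$ because it has rank $d\geqslant2$. So Lemma \ref{lem:side} applies in all three cases. Let $P$ be the plane $(E\times F)/\spn L_H$, and denote the projection to it by $z\mapsto\bar z$. The image $\bar L\cong L/L_H$ is a lattice in $P$, and $\nu$ induces a non-zero functional on $P$. Choose $e\in P$ with $\nu(e)>0$, and a norm on $P$ with $|e|=1$. Take $\rho>0$ so small that the discs of radius $2\rho$ about the points of $\bar L$ are disjoint, and put $\beta(p)=\max\{0,\rho-|p|\}$. Define
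\[
\psi(T,z)=\bar z+\sum_{\gamma\in L/L_H}s(T,z-\gamma)\,\beta(\bar z-\bar\gamma)\,e\,.
\]
The sum is locally finite and has at most one non-zero term. So $\psi$ is a continuous $L$-equivariant map $\widetilde\Om\to P$.

We claim that $\psi$ misses $\bar L$. By equivariance we need only exclude $\psi(T,z)=0$. This would give $|\bar z|\leqslant\rho$, so that only the term $\gamma=0$ contributes, and
\[
0=\nu(\bar z)+s(T,z)\,\beta(\bar z)\,\nu(e)\,.
\]
The two summands cannot have opposite signs, so $\beta(\bar z)=0$. But then $\bar z=\psi(T,z)=0$, whereas $\beta(0)=\rho$.

Hence $\psi$ induces a map from $\Om$ to the punctured torus $(P\setminus\bar L)/\bar L$, and so a homomorphism from $\Pi(T,T)$ to its fundamental group, which is free. As a map to $P/\bar L$ it is homotopic, along straight lines, to $\eta$ followed by the projection. By Theorem \ref{thm:main}(1) the map $\eta_*$ is onto $L$. The image of $\Pi(T,T)$ in the free group therefore maps onto $\bar L\cong\Z^2$, and so is free of rank at least $2$. Lift this image to a free subgroup of $\Pi(T,T)$. Its commutator subgroup is free of infinite rank and is killed by $\eta_*$.
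\end{proof}

\begin{corollary}\label{cor:poly}
\begin{enumerate}
\item For a rational projection tiling, $\sigma$ is an isomorphism if and only if $d>n$.
\item For a canonical window, let $\Delta_A$ be the Pl\"ucker coordinates of $E$ in the basis $e_1,\dots,e_N$, indexed by the $d$-element subsets $A\subset\{1,\dots,N\}$. Then $\sigma$ is an isomorphism if and only if there is no $(d+1)$-element subset $I$ for which the numbers $\Delta_{I\setminus\{i\}}$, $i\in I$, span a $\Q$-vector space of dimension exactly $2$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) For a rational projection tiling $\kappa=N/n\geqslant2$ is an integer, and $\rk L_V=\kappa\dim V$ whenever $V$ is an intersection of facet directions \cite[Theorem 2.10]{GHK}. The facet normals span the dual of $F$, so each facet direction $H$ is spanned by lines $V$ of this kind. In each such line $L_V^*$ is dense. Thus (a) holds, and $\rk L_H=N-\kappa$. This equals $N-2$ exactly when $d=n$, and is smaller when $d>n$.

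(2) Consider the functional $v\mapsto\det(v,(e_j)_{j\notin I},b_1,\dots,b_d)$, where $b_1,\dots,b_d$ is a basis of $E$. Up to a common factor, it takes the value $\pm\Delta_{I\setminus\{i\}}$ on $e_i$ for $i\in I$, and it vanishes on the other $e_j$. It is non-zero exactly when the $e_j^*$ with $j\notin I$ span a hyperplane $H$, and its kernel is then $E\times H$. So the dimension in question is either $0$ or $N-\rk L_H$, and every facet direction occurs.
\end{proof}

\begin{example}
Let $L=\Z[\zeta]$ with $\zeta=e^{\pi i/4}$, embedded in $\mathbb{C}\times\mathbb{C}$ with $\zeta^*=\zeta^3$. The canonical octagonal window gives the Ammann--Beenker tilings. Here $\rk L_H=2=N-2$, so $\sigma$ has a large kernel. Now turn the octagon so that no side is parallel to a non-zero vector of $L^*$. Every $L_H$ is then trivial, and $\sigma$ is an isomorphism. Finally, use a disc centred at $0$ as window, and tile by Delone cells. With $G$ the dihedral group of order $16$, we obtain $\Gamma(T)\cong\Z^4\rtimes G$ at every base point.
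\end{example}

\begin{remark}
For a polytopal window outside the classes (a)--(c), Theorem \ref{thm:main} still shows that $\sigma$ is onto, and that it is an isomorphism if every $\delta(H)$ is at most $d-2$. We have not determined when $\sigma$ is injective in the remaining cases.
\end{remark}

\section{Dependence on the base point}\label{sec:example}

We end by showing that the conclusions of Theorem \ref{thm:main}(1) can fail when $\delta=d$. Consider the substitution
\[
\varphi\colon\quad a\mapsto aabbbaa\,,\qquad b\mapsto baaab\,,
\]
with tiles of lengths $3$ and $\sqrt{10}-1$. Its matrix has determinant $-1$ and eigenvalues $\lambda=3+\sqrt{10}$ and $3-\sqrt{10}$, so it is a unimodular Pisot substitution. Its hull $\Om_\varphi$ is aperiodic, and each tiling has a unique decomposition into supertiles of each level \cite{Mos}. Every Pisot substitution on two letters has pure discrete spectrum \cite{BD02,HS}. The hull of a unimodular Pisot substitution with pure discrete spectrum is that of a regular model set with Euclidean internal space; see \cite{BK} and \cite[Theorem 1.1]{AC}. So $\Om_\varphi$ is a hull of model tilings in the sense of Section \ref{sec:worms}.

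For each letter $x$, the word $\varphi(x)$ is a palindrome that begins and ends with $x$. All four words of length two occur in $\varphi(a)$. There are therefore four tilings $S_{xy}=\lim\varphi^j(x).\varphi^j(y)$, and we call their translates \emph{special}. The middle letter of $\varphi^2(a)$ is $a$, so the patches $\varphi^{2j}(a)$, centred at the origin, converge to a further tiling $S_0$. It is not special. Both $S_0$ and $S_{aa}$ are fixed by reflection in the origin.

\begin{lemma}\label{lem:1d}
Two tilings of $\Om_\varphi$ are joinable if and only if they are translates of each other or are both special. The group $\Pi(S,S)$ is infinite cyclic if $S$ is special, and trivial otherwise.
\end{lemma}

\begin{proof}
We use the complexes of Barge and Diamond \cite{BD08}. Let $X_j(w)$ be the quotient of $\Om_\varphi$ that records the type of the level $j$ supertile at the origin and the position of the origin in it. When the origin is within $w$ of a junction of two such supertiles, it records both their types. This is a metric graph. It has two long edges, one for each letter, and four edges of length $2w$, one for each kind of junction, which form a circle. For a suitably small $\epsilon>0$ we have $\Om_\varphi=\il X_j(\lambda^j\epsilon)$ \cite[Section 3]{BD08}.

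Put $X_j=X_j(\epsilon)$, and let $C_j$ be its circle of junction edges. The forgetful map $X_j(\lambda^j\epsilon)\to X_j$ folds together proper initial segments of two edges at each vertex, so it is a homotopy equivalence. These maps commute with the bonding maps and with the projections from $\Om_\varphi$. We may therefore compute $\Pi$ from the $X_j$.

The map $X_{j+1}\to X_j$ preserves the lengths of paths. Because $\varphi$ preserves first and last letters, it takes $C_{j+1}$ homeomorphically to $C_j$ and is locally injective, including at the vertices. It therefore takes reduced paths to reduced paths. So an element of $\Pi(S,S')$ is a sequence of reduced paths $c_j$ in $X_j$, each mapping to the one before, and all of the same length $\ell$.

The distance from the origin to the nearest level $j$ junction of $S$ is non-decreasing in $j$. If it is bounded, some point is a junction at every level. The types on either side are then the same at every level, so $S$ is special. Suppose that $S$ is not special. For large $j$ the path $c_j$ then lies inside a long edge. So there is a $v$ with $|v|=\ell$ such that $S'$ and $S-v$ have the same level $j$ supertile at the origin for infinitely many $j$. These supertiles exhaust the line, whence $S'=S-v$. If $S'=S$, aperiodicity gives $\ell=0$.

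Translates are joined by paths in $\Om_\varphi$. The four tilings $S_{xy}$ project into $C_j$ for every $j$, and are joined by compatible paths in these circles. Finally, a reduced loop based in $C_j$ that enters a long edge must run along all of it. For a loop of length $\ell$ this is impossible once $j$ is large. Hence $\Pi(S_{xy},S_{xy})\cong\il\pi_1(C_j)\cong\Z$.
\end{proof}

Now let $\Om=\Om_\varphi^d$, regarded as a space of tilings of $\R^d$ by unlabelled boxes. Taking products of schemes and of windows shows that these are model tilings. The language of $\varphi$ is closed under reversal, so the point group $G$ is the group of all signed permutation matrices.

\begin{theorem}\label{thm:example}
For this hull of model tilings, with any $d\geqslant2$, the following hold.
\begin{enumerate}
\item The topological space group depends on the base point:
\[
\Gamma(S_0\times\dots\times S_0)\cong G\,,\qquad\Gamma(S_{aa}\times\dots\times S_{aa})\cong\Z^d\rtimes G\,.
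\]
\item The map $\sigma\colon\Gamma(T)\to\ASG$ is not onto for any $T\in\Om$.
\item Although $G$ fixes a tiling of $\Om$, there are a tiling $T\in\Om$ and a rotation $g\in G$ that does not lift to $\Gamma(T)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The sets $\Pi$ for $\Om$ are the products of those for its factors. Both tilings in (1) are fixed by $G$, so \eqref{eq:ext} is a split extension of $G$. By Lemma \ref{lem:1d} its kernel is trivial for the first tiling and $\Z^d$ for the second.

For any $T$, the group $\sigma^{-1}(L)=\Pi(T,T)$ is free abelian of rank at most $d$, while $L$ has rank $N>d$. This proves (2).

For (3), let $T=S_0\times S_{aa}\times\dots\times S_{aa}$, and let $g$ be the quarter turn in the first two coordinates. The first factor of $gT$ is $S_{aa}$, which is not joinable to $S_0$. So $\Pi(T,gT)$ is empty.
\end{proof}

By Theorem \ref{thm:main}, this example must have $\delta=d$. Part (3) shows that in \cite[Theorem 5.22]{HW} the symmetric translate of $T$ cannot be replaced by an arbitrary symmetric tiling of the hull, confirming the doubt expressed there. By Corollary \ref{cor:main}, no example with any of these three properties has semialgebraic windows.

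\end{document}
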